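\documentclass[a4paper,UKenglish]{lipics-v2019}
\nolinenumbers
\usepackage{microtype}

\renewcommand{\L}{\mathsf{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}{\mathsf{R}}
\newcommand{\suf}{\mathrm{suf}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ve}{\mathbf{e}}

\title{Visibly Pushdown Languages over Fixed-Size Sliding Windows}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}

\maketitle

\begin{abstract}
How much memory is needed to test, after each symbol of a stream, whether the last $n$ symbols form a word of a given visibly pushdown language?
For windows of variable size, Ganardi (STACS 2019) showed that the answer is constant, logarithmic or linear.
He left open the case of fixed-size windows and a characterization of the logarithmic class.
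We prove the trichotomy for fixed-size windows in a sharper form: on each residue class modulo some period, the optimal space is either $\Theta(n)$ or $k \log n + O(1)$ for an integer $k \ge 0$.
For variable-size windows the same holds without a period, and in both models the bounds can be computed from an automaton.
We also show that the same visibly pushdown languages have logarithmic space in the two models, and we give two characterizations of these languages.
\end{abstract}

\section{Introduction}

\subparagraph{The sliding window model.}
A sliding window algorithm reads an unbounded stream and answers queries about a recent part of it, the {\em window} \cite{DGIM02}.
The algorithm does not see a symbol again when that symbol leaves the window, so it is often unclear whether one can do better than storing the whole window.
In the {\em fixed-size} model the window consists of the last $n$ symbols, and $n$ is known in advance.
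In the {\em variable-size} model, arrivals and expirations are separate operations which may come in any order \cite{AM04a}.
We consider deterministic algorithms which test whether the window belongs to a language $L$.
We write $F_L(n)$ and $V_L(n)$ for the optimal number of bits in the two models.
A variable-size algorithm can simulate a fixed-size one, so lower bounds for fixed-size windows are the stronger statements.

\subparagraph{Regular languages.}
Ganardi, Hucke and Lohrey \cite{GHL16} discovered that for regular $L$ each of the two functions is constant, logarithmic or linear.
Together with K\"onig and Mamouras \cite{GHKLM18} they identified the regular languages of at most logarithmic space.
In both models these are the Boolean combinations of regular left ideals and regular length languages.
The function $F_L$ need not be monotone, and the lower bounds in its trichotomy are stated for infinitely many $n$; see the journal version \cite{GHLMS25}.

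\subparagraph{Context-free languages.}
Ganardi, Je\.z and Lohrey \cite{GJL18} showed that the gap between constant and logarithmic space persists for context-free languages, whereas the gap between logarithmic and linear space does not.
They found context-free languages of complexity $n^{1/k}$ for every $k$, and deterministic one-counter languages of complexity $\log^2 n$.

\subparagraph{Visibly pushdown languages.}
The visibly pushdown languages (VPLs) of Alur and Madhusudan \cite{AM04} lie between the regular and the deterministic context-free languages.
The work closest to ours is that of Ganardi \cite{Gan19}, who proved that for every VPL the function $V_L(n)$ is $O(1)$, $\Theta(\log n)$ or not $o(n)$.
He left two problems open: to analyse the fixed-size model, and to characterize the logarithmic class.
The fixed-size trichotomy is listed as open again in \cite{GHLMS25}.
We address both problems.
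\begin{itemize}
\item On each residue class modulo some period, $F_L(n)$ is either $\Theta(n)$ or $k \log n + O(1)$ with $k \in \N$ (Theorem~\ref{thm:main}).
This gives the fixed-size trichotomy, and it determines the order of $F_L(n)$ for all large $n$.
\item The logarithmic case of Ganardi's theorem sharpens to $V_L(n) = k \log n + O(1)$ with $k \in \N$.
In both models the classification, including the coefficients, is computable (Theorem~\ref{thm:main}).
\item A VPL satisfies $F_L(n) = o(n)$ if and only if $V_L(n) = O(\log n)$.
This happens exactly when every window can be replaced by an equivalent one from a fixed set $w_1^* \cdots w_k^*$.
It is also equivalent to the conjunction of three independent conditions, one of which is the analogue of the characterization for regular languages (Theorem~\ref{thm:char}).
\end{itemize}

The difficulty with fixed-size windows is that a continuation distinguishes two window contents only if it has exactly the right length.
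The three sources of hardness that we use correspond to those in \cite{Gan19}.
We show that each of them yields exponentially many words which are pairwise distinguished by {\em infinitely many} continuations.
The length of such a continuation can then be adjusted.
For the upper bound we replace the analysis of rational functions in \cite{Gan19} by a normal form theorem.
It reduces the counting of memory states to Presburger arithmetic.

Other work on VPLs over streams concerns the update time of sliding window algorithms \cite{GJLS22} and property testing \cite{BS21,FMRS16}.

\section{Preliminaries}

Logarithms have base 2.
Bounds written with $\Omega$ or $\Theta$ hold for all sufficiently large arguments.
We write $\suf_i(x)$ for the suffix of $x$ of length $i$, $x^\rev$ for the reversal of $x$, and $\sd$ for symmetric difference.
A {\em left ideal} is a language of the form $\Sigma^* K$.
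A {\em length language} is a union of sets $\Sigma^n$.

\subparagraph{Right congruences.}
Let $L \subseteq \Sigma^*$.
A word $z$ {\em separates} $x$ and $y$ if exactly one of $xz$, $yz$ lies in $L$.
We write $x \sim_L y$ if no word separates $x$ and $y$; this is the Myhill-Nerode right congruence.
We write $x \sim^\infty_L y$ if only finitely many words separate them.
For finite automata this relation is known from hyper-minimization \cite{BGS09}.

Following \cite{Gan19}, the {\em suffix expansion} of an equivalence $\sim$ on $\Sigma^*$ relates $x$ and $y$ if $|x| = |y|$ and $\suf_i(x) \sim \suf_i(y)$ for all $i \le |x|$.
Let $\approx_L$ and $\approx^\infty_L$ be the suffix expansions of $\sim_L$ and $\sim^\infty_L$.
The relation $\approx_L$ is again a right congruence.
Put
\[
	N_L(n) = |\Sigma^n/{\approx_L}| \qquad \text{and} \qquad N^\infty_L(n) = |\Sigma^n/{\approx^\infty_L}|.
\]
Clearly $N^\infty_L \le N_L$.
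Both functions are non-decreasing, since inequivalent words stay inequivalent when a letter is prepended.
Hence
\begin{equation}
	\label{eq:cumul}
	|\Sigma^{\le n}/{\sim^\infty_L}| \le |\Sigma^{\le n}/{\approx^\infty_L}| \le (n+1) \, N^\infty_L(n).
\end{equation}

\subparagraph{Growth functions.}
The {\em growth} of a language $K$ is the function $n \mapsto |K \cap \Sigma^{\le n}|$.
The language is {\em bounded} if it is contained in some set $w_1^* \cdots w_k^*$.
We always take the $w_i$ to be non-empty.
Bounded languages have polynomial growth, and they are closed under subsets, finite unions, products and homomorphic images.
An unbounded context-free language has growth $2^{\Omega(n)}$, see \cite{BG02}.
Boundedness of context-free languages is decidable \cite{GS64}.
An unbounded regular language contains a set $\alpha \{\beta_0,\beta_1\}^* \eta$ where $\beta_0 \neq \beta_1$ and $|\beta_0| = |\beta_1|$, see \cite{SYZS92}.

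\subparagraph{Semilinear sets.}
The {\em Parikh image} of a word is its vector of letter counts.
The Parikh image of a context-free language is effectively semilinear \cite{Par66}.
The semilinear sets are effectively the sets definable in Presburger arithmetic \cite{GS66}, which is a decidable theory.
We use two further results.

\begin{theorem}[\cite{LL79,BL81}; see also \cite{GMM12}]
	\label{thm:parikh-bounded}
	Every context-free language has a bounded subset with the same Parikh image.
\end{theorem}

A function $g \colon \N \to \N$ is {\em eventually quasi-polynomial} if there are $d \ge 1$ and polynomials $g_0, \dots, g_{d-1}$ with $g(n) = g_{n \bmod d}(n)$ for all large $n$.

\begin{theorem}[see \cite{Woo15}]
	\label{thm:counting}
	Let $X \subseteq \N^k \times \N$ be semilinear and assume that $g(n) = |\{ \ve \mid (\ve,n) \in X \}|$ is finite for all $n$.
	Then $g$ is eventually quasi-polynomial.
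\end{theorem}

The period and the polynomials are computable.
Indeed, $X$ is a finite disjoint union of linear sets with linearly independent periods \cite{ES69}.
Such a decomposition can be found by exhaustive search, and it expresses $\sum_n g(n) t^n$ as an explicit sum of terms $t^b / \prod_i (1-t^{p_i})$.

\section{Visibly pushdown languages}
\label{sec:vpl}

We use the conventions of \cite{AM04,Gan19}.
The alphabet $\Sigma$ is partitioned into calls $\Sigma_c$, returns $\Sigma_r$ and internal letters $\Sigma_{\mathit{int}}$.
A deterministic {\em visibly pushdown automaton (VPA)} $A$ has a finite state set $Q$, an initial state $q_0$, final states $F \subseteq Q$, and a stack alphabet $\Gamma$ with a bottom symbol $\bot$.
A {\em configuration} is a word $\alpha q$ with a {\em stack} $\alpha \in \bot(\Gamma \setminus \{\bot\})^*$ and $q \in Q$.
Its {\em height} is $|\alpha|-1$.

On a call, $A$ changes its state and pushes a symbol other than $\bot$.
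On an internal letter it only changes its state.
Neither move depends on the stack.
On a return $b$ in state $p$ with top symbol $\gamma$, it moves to a state $\delta(p,b,\gamma)$ and pops $\gamma$ unless $\gamma = \bot$.

Let $c \cdot x$ be the configuration reached from $c$ on input $x$, and let $\L(c)$ be the set of all $x$ for which the state of $c \cdot x$ is final.
We write $c \sim c'$ if $\L(c) = \L(c')$.
The VPL accepted by $A$ is $\L(c_0)$, where $c_0 = \bot q_0$.
The VPLs over $\Sigma$ include the regular languages and are effectively closed under Boolean operations and concatenation \cite{AM04}.
From now on $A$ is a VPA and $L = \L(c_0)$.
Thus $x \sim_L y$ if and only if $c_0 \cdot x \sim c_0 \cdot y$.

\subparagraph{Ascending and descending words.}
Let $h(x)$ be the number of calls in $x$ minus the number of returns.
A word is {\em ascending} if $h \ge 0$ on all its prefixes, {\em descending} if $h \le 0$ on all its suffixes, and {\em well-matched} if it is both.
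These words form the monoids $U$, $D$ and $W$, respectively.
We have $U = (W \cup \Sigma_c)^*$ and $\Sigma^* = (W\Sigma_r)^* U$, and $D$ is closed under suffixes.
Cutting a word at its unmatched calls gives its {\em call factorization}
\[
	x = x_0 \, a_1 x_1 \cdots a_k x_k \qquad (x_0 \in D, \ a_i \in \Sigma_c, \ x_1, \dots, x_k \in W).
\]
Here $k$ is the height of $c_0 \cdot x$, and $a_i$ pushes the $i$-th symbol above $\bot$.

An ascending word never inspects the stack on which it starts.
So for $u \in U$ and $p \in Q$ there are $\beta \in \Gamma^{h(u)}$ and $q \in Q$ such that $\alpha p \cdot u = \alpha \beta q$ for every stack $\alpha$.
We put $\varphi(u)(p) = q$.
This defines $\varphi \colon U \to Q^Q$ with $\varphi(uv) = \varphi(v) \circ \varphi(u)$.
For $a \in \Sigma_c$, $w \in W$ and $b \in \Sigma_r$, the map $\varphi(awb)$ is determined by $a$, $\varphi(w)$ and $b$.
The sets $U$, $D$, $W$ and the fibres of $\varphi$ are VPLs.

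\subparagraph{Comparing configurations.}
The {\em convolution} $c_1 \otimes \cdots \otimes c_k$ of configurations is obtained by padding them on the left with $\bot$ to the length of the longest one, and reading the result as a word over $(\Gamma \cup Q)^k$.
A relation on configurations is {\em synchronous} if its convolutions form a regular language.
B\'ar\'any, L\"oding and Serre \cite{BLS06} showed that $\sim$ is synchronous.
We need a version of their automaton which keeps track of the separating words.
It is constructed in Appendix~\ref{app:sep}.

\begin{lemma}
	\label{lem:sep}
	One can construct a finite automaton $\mathcal S$ without $\eps$-transitions, and a context-free language $K_e \subseteq \Sigma^*$ for each of its transitions $e$, such that for all configurations $c,c'$
	\[
		\L(c) \sd \L(c') = \bigcup K_{e_1} \cdots K_{e_j}.
	\]
	The union ranges over the accepting runs $e_1 \cdots e_j$ of $\mathcal S$ on $(c \otimes c')^\rev$.
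\end{lemma}

As in \cite{BLS06,Gan19}, for a configuration $c$ reachable from $c_0$ let $\rep(c)$ be the length-lexicographically least reachable configuration equivalent to $c$.
Let $\Rep$ be the image of $\rep$.
Deleting from $\mathcal S$ the transitions with $K_e = \emptyset$ shows that $\not\sim$ is synchronous.
The reachable configurations form a regular set \cite{BEM97}, and synchronous relations are closed under first-order definitions \cite{KN94}.
Hence the graph of $\rep$ is synchronous and $\Rep$ is regular, both effectively.

Every reachable configuration $c$ is reached by a word of length $O(|c|)$.
To see this, replace each $x_i$ in a call factorization by a shortest word of the same kind with the same effect on states.

\subparagraph{Annotating suffixes.}
Let $\lambda \colon \Sigma^* \to \Delta$ be a map into a finite alphabet disjoint from $\Sigma$.
For $K \subseteq \Sigma^*$ put
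\[
	K^\lambda = \{ a_1 \, \lambda(a_1 \cdots a_n) \; a_2 \, \lambda(a_2 \cdots a_n) \cdots a_n \, \lambda(a_n) \mid a_1 \cdots a_n \in K \}.
\]
The next lemma isolates an argument from \cite[Section~5]{Gan19}.

\begin{lemma}
	\label{lem:annot}
	If $K$ and all fibres of $\lambda$ are VPLs, then $K^\lambda$ is effectively context-free.
\end{lemma}

\begin{proof}
Partition $\Sigma \times \Delta$ into calls, returns and internal letters according to the first component.
The non-empty words $(a_1,s_1) \cdots (a_n,s_n)$ with $s_1 \neq \lambda(a_1 \cdots a_n)$ form a VPL $E$.
So the words outside $(\Sigma \times \Delta)^* E$ whose first component lies in $K$ form a VPL as well.
Its image under $(a,s) \mapsto as$ is $K^\lambda$.
\end{proof}

A descending word leads from $c_0$ to a configuration $\bot q$, so $D$ meets at most $|Q|$ classes of $\sim_L$.
Let $\lambda_0(x)$ be the class of $x$ if $x \in D$, and a dummy letter otherwise.
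The fibres of $\lambda_0$ are VPLs.
For $x = a_1 \cdots a_n \in D$ put $\sigma(x) = \lambda_0(a_1 \cdots a_n) \lambda_0(a_2 \cdots a_n) \cdots \lambda_0(a_n)$.
For $x,y \in D$ we then have $\sigma(x) = \sigma(y)$ if and only if $x \approx_L y$.
The language $S = \sigma(D)$ is a projection of $D^{\lambda_0}$ and hence effectively context-free.
It is called $S_0$ in \cite{Gan19}.

\section{Sliding window algorithms and main results}

Fix a padding letter $\Box \in \Sigma$.
A {\em fixed-size algorithm} for $L$ and window size $n$ is a deterministic automaton for $\{ x \mid \suf_n(\Box^n x) \in L \}$.
Let $M_L(n)$ be the least number of states of such an automaton, and let $F_L(n) = \log M_L(n)$.

For $x,y \in \Sigma^m$ with $m \le n$, write $x \equiv_n y$ if there is no $i \le m$ such that a word of length $n-i$ separates $\suf_i(x)$ and $\suf_i(y)$.
If $z$ is such a word, then the windows after reading $xz$ and $yz$ are $\suf_i(x)z$ and $\suf_i(y)z$.
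So $x$ and $y$ lead to different states.
For $m = n$ the converse holds in the minimal automaton, and every stream leads to the same state as its window.
Therefore
\begin{equation}
	\label{eq:fixed}
	|\Sigma^m/{\equiv_n}| \le M_L(n) = |\Sigma^n/{\equiv_n}| \le N_L(n) \qquad (m \le n).
\end{equation}

A {\em variable-size algorithm} starts with the empty window.
Each operation either appends a letter or deletes the oldest letter, if there is one.
After each operation the algorithm reports whether the window is in $L$.
Its states are encoded by bit strings, and $V_L(n)$ is the optimal number of bits on inputs whose window never has more than $n$ letters.
If $L$ is $\emptyset$ or $\Sigma^*$, then $V_L(n) = O(1)$.
For all other languages, by \cite[Theorem~4.1]{GHKLM18},
\begin{equation}
	\label{eq:variable}
	V_L(n) = \lfloor \log |\Sigma^{\le n}/{\approx_L}| \rfloor.
\end{equation}
Both $F_L(n)$ and $V_L(n)$ are $O(n)$.

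\begin{theorem}[Space complexity of VPLs]
	\label{thm:main}
	Let $L$ be a visibly pushdown language.
	\begin{enumerate}[(a)]
	\item There is a period $d \ge 1$ such that on each residue class $r$ modulo $d$ one of the following holds.
	Either $F_L(n) = \Theta(n)$, or $M_L(n)$ agrees with a polynomial for all large $n$.
	In the latter case $F_L(n) = k_r \log n + O(1)$ for an integer $k_r \ge 0$.
	\item Either $V_L(n) = \Theta(n)$, or $V_L(n) = k \log n + O(1)$ for an integer $k \ge 0$.
	\end{enumerate}
	Given a VPA for $L$, one can compute $d$, the cases which apply, and the integers $k_r$ and $k$.
\end{theorem}

In particular, $F_L(n)$ is in $O(1)$, in $O(\log n) \setminus o(\log n)$, or in $O(n) \setminus o(n)$.
The period cannot be avoided: for $L = a(\Sigma\Sigma)^*$ and $|\Sigma| \ge 2$ we have $F_L(n) = 0$ for even $n$ and $F_L(n) = n$ for odd $n$.

Our second result needs two definitions.
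We say that $L$ has {\em bounded normal forms} if some set $w_1^* \cdots w_k^*$ meets every $\approx_L$-class.
An algorithm can then store $k$ exponents in place of the window, and $N_L$ is polynomially bounded.
A {\em critical tuple} \cite{GHKLM18,Gan19} for $L$ is a tuple of words $(u_2,v_2,u,v)$ such that $u_2$ is a suffix of $u$, $v_2$ is a suffix of $v$, $|u_2| = |v_2| \ge 1$, and $u_2 w \not\sim_L v_2 w$ for all $w \in \{u,v\}^*$.

\begin{theorem}[The logarithmic class]
	\label{thm:char}
	For a visibly pushdown language $L$ the following are equivalent.
	\begin{enumerate}[(1)]
	\item $V_L(n) = O(\log n)$.
	\item $F_L(n) = O(\log n)$.
	\item $F_L(n) = o(n)$.
	\item $L$ has bounded normal forms.
	\item $L$ satisfies the following three conditions:
		\begin{enumerate}[(i)]
		\item $L$ is a Boolean combination of visibly pushdown left ideals and regular length languages;
		\item $|\Sigma^{\le n}/{\sim_L}|$ is polynomially bounded;
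		\item $L$ has no critical tuple.
		\end{enumerate}
	\end{enumerate}
\end{theorem}

Condition (ii) says that $L$ has a logarithmic space streaming algorithm when nothing expires.
For regular languages (ii) always holds, and (i) and (iii) each describe the logarithmic class \cite{GHKLM18,Gan19}.
For VPLs none of the three conditions follows from the other two.

\begin{example}
Let $a,a'$ be calls, $b,b'$ returns and $\#$ an internal letter.
For $x \in \{a,a'\}^*$ let $\bar x$ be $x^\rev$ with $a,a'$ renamed to $b,b'$.
Consider the VPLs
\begin{align*}
	K_1 &= \textstyle\bigcup_{i \ge 1} a^i \{b,b'\}^{i-1} \, b \, \{b,b'\}^*, \\
	K_2 &= \{ \# x \bar x \mid x \in \{a,a'\}^* \}, \\
	K_3 &= \{ x \, b^{h(x)} \mid x \in a\{a,\#\}^* \}.
\end{align*}
For $j = 2,3$ no word of $K_j$ is a proper suffix of another.
So $K_j = \Sigma^* K_j \setminus \Sigma^+ K_j$, and (i) holds.
For $K_1$ and $K_3$ the words of length at most $n$ fall into $O(n)$ Myhill-Nerode classes, so (ii) holds.
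For $K_1$ and $K_2$ consider any tuple $(u_2,v_2,u,v)$ with distinct suffixes $u_2,v_2$ of equal length.
Neither $u_2(uv)^2$ nor $v_2(uv)^2$ is a prefix of a word in the language, so (iii) holds.

On the other hand, $K_2$ violates (ii), and $K_3$ has the critical tuple $(a,\#,a,\#)$.
The words in $a^n\{b,b'\}^n$ are pairwise inequivalent under $\approx_{K_1}$, so $K_1$ violates (i) by Theorem~\ref{thm:char}.
\end{example}

We now outline the proofs.

\subparagraph{A dichotomy with two strong alternatives.}
By \eqref{eq:variable}, the theorem of \cite{Gan19} says that $N_L$ is polynomial or exponential.
Our main technical result strengthens both alternatives.
Its proof, in Section~\ref{sec:dichotomy}, does not rely on that theorem.

\begin{theorem}
	\label{thm:dichotomy}
	Let $A$ be a VPA accepting $L$.
	If $\Rep$ and $S$ are bounded and $L$ has no critical tuple, then $L$ has bounded normal forms.
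	Otherwise $N^\infty_L(n) \ge 2^{\Omega(n)}$.
	One can decide which case holds and, in the first case, compute suitable words $w_1, \dots, w_k$.
\end{theorem}

Since $N^\infty_L \le N_L$, the two conclusions exclude each other.

\subparagraph{From the dichotomy to space bounds.}
Suppose that two words of length at most $m$ are separated by infinitely many words.
We show that the separating lengths then contain an arithmetic progression which starts at $O(m)$ and whose difference depends only on $A$.
This turns a lower bound on $N^\infty_L$ into a lower bound for fixed-size windows.
If instead there are bounded normal forms, then $\approx_L$ and $\equiv_n$ become Presburger-definable relations on exponent vectors.
Their classes can be counted with Theorem~\ref{thm:counting}.

\section{Reduction to the dichotomy}

In this section we derive Theorems~\ref{thm:main} and~\ref{thm:char} from Theorem~\ref{thm:dichotomy}.

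\subparagraph{Lengths of separating words.}
The set of lengths of a context-free language is ultimately periodic.
So we can compute $t,d \ge 1$ with the following property.
For each language $K_e$ of Lemma~\ref{lem:sep} and each $\ell \ge t$, the language $K_e$ contains a word of length $\ell$ if and only if it contains one of length $\ell+d$.

\begin{lemma}
	\label{lem:period}
	Let $x,y \in \Sigma^{\le m}$, and let $\ell,\ell' \ge (m+2)(t+d)$ be congruent modulo $d$.
	If a word of length $\ell$ separates $x$ and $y$, then so does a word of length $\ell'$.
\end{lemma}

\begin{proof}
The convolution of $c_0 \cdot x$ and $c_0 \cdot y$ has length $j \le m+2$.
By Lemma~\ref{lem:sep} the separating word factorizes as $z_1 \cdots z_j$ with $z_i \in K_{e_i}$, and every word in $K_{e_1} \cdots K_{e_j}$ separates $x$ and $y$.
Call a factor $z_i$ long if $|z_i| \ge t$.
By the bound on $\ell$ there is a long factor.

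Replace each long $z_i$ by a word of $K_{e_i}$ whose length lies in $[t,t+d)$ and is congruent to $|z_i|$ modulo $d$.
The total length is now less than $(m+2)(t+d) \le \ell'$ and congruent to $\ell'$.
Finally, lengthen one of the long factors by the missing multiple of $d$.
\end{proof}

For $0 \le r < d$ let $L_r = \{ x \in L \mid |x| \equiv r \bmod d \}$.
This is a VPL, and $M_L(n) = M_{L_r}(n)$ whenever $n \equiv r \bmod d$.

\begin{proposition}
	\label{prop:transfer}
	If $n \equiv r \bmod d$ and $n \ge (m+2)(t+d+1)$, then $M_L(n) \ge N^\infty_{L_r}(m)$.
	Hence, if $N^\infty_{L_r}(m) \ge 2^{\Omega(m)}$, then $F_L(n) = \Theta(n)$ on the residue class $r$.
\end{proposition}

\begin{proof}
Let $x,y \in \Sigma^m$ with $x \not\approx^\infty_{L_r} y$.
For some $i \le m$, infinitely many words $z$ separate $\suf_i(x)$ and $\suf_i(y)$ with respect to $L_r$.
Each such $z$ satisfies $|z| \equiv n-i \bmod d$ and also separates the two suffixes with respect to $L$.
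Since $n-i \ge (m+2)(t+d)$, Lemma~\ref{lem:period} provides a separating word of length exactly $n-i$.
So $x \not\equiv_n y$, and the first claim follows from \eqref{eq:fixed}.
For the second claim take $m = \lfloor n/(t+d+1) \rfloor - 2$.
\end{proof}

\subparagraph{Counting normal forms.}
Given non-empty words $w_1, \dots, w_k$ and $\ve \in \N^k$, put $w(\ve) = w_1^{e_1} \cdots w_k^{e_k}$.
Let $\Sep$ be the set of all $(\ve,\ve',i,\ell)$ such that $i \le \min(|w(\ve)|,|w(\ve')|)$ and some word of length $\ell$ separates $\suf_i(w(\ve))$ and $\suf_i(w(\ve'))$.
The following lemma combines Lemma~\ref{lem:sep} with Parikh's theorem.
Its proof is in Appendix~\ref{app:presburger}.

\begin{lemma}
	\label{lem:presburger}
	For every VPA and all $w_1, \dots, w_k$ the set $\Sep$ is effectively semilinear.
\end{lemma}

\begin{proposition}
	\label{prop:count}
	It is decidable whether a given set $B = w_1^* \cdots w_k^*$ meets every $\approx_L$-class.
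	If it does, then $M_L(n)$ and $|\Sigma^{\le n}/{\approx_L}|$ are eventually quasi-polynomial, with computable periods and polynomials.
\end{proposition}

\begin{proof}
The length of $w(\ve)$ is linear in $\ve$.
We have $w(\ve) \approx_L w(\ve')$ if and only if the lengths agree and there are no $i,\ell$ with $(\ve,\ve',i,\ell) \in \Sep$.
For words of length $n$, we have $w(\ve) \equiv_n w(\ve')$ if and only if there are no such $i,\ell$ with $i+\ell = n$.
Both conditions are Presburger formulas, the second one with $n$ as a free variable.

Recall that $\approx_L$ is a right congruence, and note that $\eps \in B$.
So $B$ meets every class if and only if for all $a \in \Sigma$ and $x \in B$ there is $x' \in B$ with $xa \approx_L x'$.
For each $a$ this is a Presburger sentence, obtained from the formula for the list $w_1, \dots, w_k, a$.

Now assume that $B$ meets every $\approx_L$-class.
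Then it also meets every $\equiv_n$-class of $\Sigma^n$.
Let $X$ be the set of pairs $(\ve,n)$ such that $|w(\ve)| = n$ and no lexicographically smaller $\ve'$ satisfies $|w(\ve')| = n$ and $w(\ve') \equiv_n w(\ve)$.
This set is Presburger-definable.
By \eqref{eq:fixed} it contains exactly $M_L(n)$ pairs with last component $n$, so Theorem~\ref{thm:counting} applies.
For the second function use $\approx_L$ and words of length at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), apply Theorem~\ref{thm:dichotomy} to a VPA for each $L_r$.
If $N^\infty_{L_r}$ is exponential, then $F_L(n) = \Theta(n)$ on the class $r$ by Proposition~\ref{prop:transfer}.
Otherwise $M_{L_r}$ is eventually quasi-polynomial by Proposition~\ref{prop:count}, and it agrees with $M_L$ on the class $r$.
Replace $d$ by a common multiple of $d$ and the periods of these quasi-polynomials.
The resulting polynomials are non-zero because $M_L \ge 1$, and the integers $k_r$ are their degrees.

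For (b), we can test whether $L$ is $\emptyset$ or $\Sigma^*$, in which case $k = 0$.
Otherwise \eqref{eq:variable} holds, and we apply Theorem~\ref{thm:dichotomy} to $A$.
If $N^\infty_L$ is exponential, then $V_L(n) = \Theta(n)$.
If not, then $|\Sigma^{\le n}/{\approx_L}|$ is eventually quasi-polynomial.
Since this function is non-decreasing, all its polynomials have the same degree $k$.
Thus $V_L(n) = k \log n + O(1)$.
Every step above is effective.
\end{proof}

\subparagraph{Left ideals.}
The first part of the next lemma adapts the counting of alternations used for regular languages in \cite{GHKLM18}.

\begin{lemma}
	\label{lem:ideals}
	If $N_L$ is polynomially bounded, then $L$ satisfies condition (i) of Theorem~\ref{thm:char}.
	If $L$ satisfies (i), then $S$ is bounded.
\end{lemma}

\begin{proof}
Assume that $N_L$ is polynomially bounded.
Let $\chi(x) \in \{0,1\}^{|x|}$ record, from the longest to the shortest, which non-empty suffixes of $x$ lie in $L$.
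The language $\chi(\Sigma^*)$ is context-free by Lemma~\ref{lem:annot}, and it has at most $N_L(n)$ words of length $n$.
So it is contained in some set $v_1^* \cdots v_m^*$.
Let $p \ge 1$ be a common multiple of the lengths $|v_j|$, and consider the VPL $Z = L \sd \Sigma^p L$.
A word shorter than $p$ lies in $Z$ if and only if it lies in $L$.
Any other word $y$ lies in $Z$ if and only if exactly one of $y$ and $\suf_{|y|-p}(y)$ lies in $L$.

A suffix of $x$ which lies in $Z$ and is longer than $p$ corresponds to two different bits of $\chi(x)$ at distance $p$.
These cannot belong to the same block $v_j^*$.
Hence $x$ has at most $(m-1)p + (p+1) = mp+1$ suffixes in $Z$.

Let $Z_r = \{ y \in Z \mid |y| \equiv r \bmod p \}$.
By a telescoping sum modulo 2, a word $x$ with $|x| \equiv r \bmod p$ lies in $L$ if and only if it has an odd number of suffixes in $Z_r$.
The words with at least $j$ suffixes in $Z_r$ form a visibly pushdown left ideal $I_{r,j}$, because $I_{r,1} = \Sigma^* Z_r$ and $I_{r,j+1} = \Sigma^*(Z_r \cap \Sigma^+ I_{r,j})$.
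We obtain
\[
	L = \bigcup_{0 \le r < p} \ \bigcup_{j \le mp+1, \ j \text{ odd}} \Sigma^r(\Sigma^p)^* \cap (I_{r,j} \setminus I_{r,j+1}).
\]

Now assume (i).
Choose a finite set $Y$ which contains a separating word for any two $\sim_L$-inequivalent descending words.
For $x \in D$, the word $\sigma(x)$ is determined by $|x|$ and the truth values of $\suf_i(x)z \in L$ for $i \le |x|$ and $z \in Y$.
For a left ideal $I$ and a fixed $z$, the truth value of $\suf_i(x)z \in I$ is monotone in $i$, so it is described by one threshold.
For a length language it does not depend on $x$.
Thus $\sigma(x)$ is determined by a constant number of integers in $[0,|x|+1]$.
So the context-free language $S$ has polynomial growth and is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
All five statements hold for $\emptyset$ and $\Sigma^*$, so we exclude these languages.
The implications $(4) \Rightarrow (1) \Rightarrow (2) \Rightarrow (3)$ follow from \eqref{eq:fixed} and \eqref{eq:variable}.

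Assume (3).
By Proposition~\ref{prop:transfer} no $L_r$ falls under the second case of Theorem~\ref{thm:dichotomy}.
So every $N_{L_r}$ is polynomially bounded.
Since $L = \bigcup_r L_r$, we have $N_L \le \prod_r N_{L_r}$.
Hence $L$ itself falls under the first case, and (4) holds.

Assume (4).
Then $N_L$ is polynomially bounded.
This gives (i) by Lemma~\ref{lem:ideals}, (ii) because $\approx_L$ refines $\sim_L$, and (iii) by Theorem~\ref{thm:dichotomy}.

Finally assume (5).
By Lemma~\ref{lem:ideals} the language $S$ is bounded.
The configurations in $\Rep$ of length at most $n$ are pairwise inequivalent and are reached by words of length $O(n)$.
So $\Rep$ has polynomial growth by (ii), and it is bounded.
Together with (iii), Theorem~\ref{thm:dichotomy} yields (4).
\end{proof}

\section{Dichotomy for visibly pushdown automata}
\label{sec:dichotomy}

It remains to prove Theorem~\ref{thm:dichotomy}.
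We first treat the three obstructions, and then construct normal forms when none of them is present.

\subparagraph{Exponential lower bounds.}
We will use a simple observation twice: if $xz \not\sim_L yz$ for infinitely many $z$, then $x$ and $y$ have arbitrarily long separating words, and so $x \not\sim^\infty_L y$.

\begin{proposition}
	\label{prop:critical}
	If $L$ has a critical tuple, then $N^\infty_L(n) \ge 2^{\Omega(n)}$.
\end{proposition}

\begin{proof}
Let $(u_2,v_2,u,v)$ be critical and $w \in \{u,v\}^*$.
Since $u_2 w u^j \not\sim_L v_2 w u^j$ for all $j$, we have $u_2 w \not\sim^\infty_L v_2 w$.
Now take two different sequences of $k$ blocks from $\{vu,uv\}$, and look at the last block in which they differ.
The two words have suffixes $u_2 w$ and $v_2 w$ for a common $w \in \{u,v\}^*$.
Hence $N^\infty_L(k|uv|) \ge 2^k$, and the claim follows by monotonicity.
\end{proof}

\begin{proposition}
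	\label{prop:rep}
	If $\Rep$ is unbounded, then $N^\infty_L(n) \ge 2^{\Omega(n)}$.
\end{proposition}

\begin{proof}
The regular language $\Rep$ contains a set $\alpha\{\beta_0,\beta_1\}^*\eta$ with $\beta_0 \neq \beta_1$ and $|\beta_0| = |\beta_1|$.
All these words are configurations.
So $\alpha$ is a stack, the $\beta_i$ are words over $\Gamma \setminus \{\bot\}$, and $\eta$ ends with a state.

Let $k \ge 1$, $\beta \in \{\beta_0,\beta_1\}^k$ and $j \in \N$.
Take a word reaching $\alpha\beta\beta_0^j\eta$, and cut its call factorization after the factor $x_{|\alpha\beta|-1}$.
The first part reaches $\alpha\beta p$ for some state $p = p(\beta,j)$.
The second part is an ascending word $s = s(\beta,j)$ of length at least $j$ such that
\[
	\alpha' p \cdot s = \alpha' \beta_0^j \eta \qquad \text{for every stack } \alpha'.
\]
For each $\beta$ choose a state which equals $p(\beta,j)$ for infinitely many $j$.
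At least $2^k/|Q|$ words $\beta$ receive the same state $p$.
Let $\beta \neq \beta'$ be two of them.
For infinitely many $j$, the word $s(\beta,j)$ takes $\alpha\beta p$ and $\alpha\beta' p$ to $\alpha\beta\beta_0^j\eta$ and $\alpha\beta'\beta_0^j\eta$.
These are distinct elements of $\Rep$ and hence inequivalent.

The configurations $\alpha\beta p$ are reached by words of length $O(k)$.
By the observation above, these words are pairwise inequivalent under $\sim^\infty_L$.
Now apply \eqref{eq:cumul}.
\end{proof}

\begin{proposition}
	\label{prop:S}
	If $S$ is unbounded, then $N^\infty_L(n) \ge 2^{\Omega(n)}$.
\end{proposition}

\begin{proof}
Choose $\kappa$ such that every finite set of the form $\L(\bot p) \sd \L(\bot q)$ contains only words shorter than $\kappa$.
Then, for all $y,y' \in D$ and $s \in \Sigma^*$,
\begin{equation}
	\label{eq:kappa}
	y \sim^\infty_L y' \text{ and } |s| \ge \kappa \quad \Longrightarrow \quad ys \sim_L y's.
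\end{equation}
Let $x \in D$ with $\kappa \le |x| \le n$.
Write $x = x_0 a_1 x_1 \cdots a_k x_k z$, where $|z| = \kappa$ and the part before $z$ is given by its call factorization.
Since $x$ is descending, $k \le \kappa$.
The {\em record} of $x$ consists of $a_1, \dots, a_k$, the word $z$, the maps $\varphi(x_1), \dots, \varphi(x_k)$, and the $\approx^\infty_L$-classes of $x_0, \dots, x_k$.

We claim that words $x,x'$ with the same record satisfy $x \approx_L x'$.
Their suffixes of length at most $\kappa$ coincide.
Two longer suffixes of equal length have the form $ys$ and $y's'$.
Here $y$ and $y'$ are equally long, possibly empty suffixes of $x_j$ and $x_j'$ for some $j$, and
\[
	s = a_{j+1} x_{j+1} \cdots a_k x_k z, \qquad s' = a_{j+1} x'_{j+1} \cdots a_k x'_k z.
\]
The words $y,y'$ are descending and $y \sim^\infty_L y'$, so $ys \sim_L y's$ by \eqref{eq:kappa}.
Moreover $s$ and $s'$ act identically on configurations, so $y's \sim_L y's'$.
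This proves the claim.

Hence the growth of $S$ is $O(|\Sigma^{\le n}/{\approx^\infty_L}|^{\kappa+1})$.
As $S$ is context-free and unbounded, its growth is $2^{\Omega(n)}$.
We conclude by \eqref{eq:cumul}.
\end{proof}

\subparagraph{Types of ascending words.}
Although $\sim_L$ may have infinite index, an ascending word interacts with the stack below it only through a finite amount of information.
Let $u,u' \in U$ with $h(u) = h(u')$.
For every $z$ we have $uz \in U$ if and only if $u'z \in U$, and likewise for $W$.

\begin{lemma}
	\label{lem:compare}
	For such $u,u'$ we have $\alpha p \cdot u \sim \alpha' p' \cdot u'$ if and only if the following hold for all $z \in \Sigma^*$:
	\begin{enumerate}[(a)]
	\item if $uz \in U$, then $\varphi(uz)(p) \in F \iff \varphi(u'z)(p') \in F$;
	\item if $uz \in W$, then $\alpha \, \varphi(uz)(p) \sim \alpha' \, \varphi(u'z)(p')$.
	\end{enumerate}
\end{lemma}

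\begin{proof}
The conditions are necessary because reading $z$ preserves $\sim$.
Conversely, let $z$ be any word.
If $uz \in U$, the two configurations agree on $z$ by (a).
Otherwise $z$ has a prefix $z'$ with $uz' \in W$, and they agree on $z$ by (b) applied to $z'$.
\end{proof}

\begin{lemma}[Test words]
	\label{lem:test}
	There are words $y_1, \dots, y_k$ with the following property.
	If $u,u' \in U$ satisfy $h(u) = h(u')$ and $y_i u \sim_L y_i u'$ for all $i$, then $xu \sim_L xu'$ for all $x \in \Sigma^*$.
\end{lemma}

\begin{proof}
Let $c_0 \cdot x = \alpha p$, and apply Lemma~\ref{lem:compare} with $\alpha' p' = \alpha p$.
It shows that the truth of $xu \sim_L xu'$ depends on $x$ only through $p$ and the relation $\{ (q,q') \in Q^2 \mid \alpha q \sim \alpha q' \}$.
These data take finitely many values.
Choose one word $y_i$ for each value which occurs.
\end{proof}

The {\em type} of $s \in U$ is the pair $\tau(s) = (X_s,Y_s)$ of subsets of $Q^Q$ given by
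\[
	X_s = \varphi(s\Sigma^* \cap U), \qquad Y_s = \varphi(s\Sigma^* \cap W).
\]
It can be computed from $s$ by emptiness tests for VPLs.
The set $T = \tau(U)$ of types is finite.

\begin{lemma}
	\label{lem:type}
	Let $s,s',u \in U$.
	\begin{enumerate}[(a)]
	\item If $\tau(s) = \tau(s')$, then $xs \sim_L ys \iff xs' \sim_L ys'$ for all $x,y \in \Sigma^*$.
	\item The type $\tau(us)$ is determined by $u$ and $\tau(s)$.
	If $u \in W$, it is determined by $\varphi(u)$ and $\tau(s)$.
	\end{enumerate}
\end{lemma}

\begin{proof}
When both ascending words in Lemma~\ref{lem:compare} equal $s$, its two conditions refer to $s$ only through $X_s$ and $Y_s$.
This proves (a).

For (b) it suffices to treat $u \in W$ and $u \in \Sigma_c$.
If $u \in W$, then $X_{us}$ and $Y_{us}$ arise from $X_s$ and $Y_s$ by composing each element with $\varphi(u)$.
Let $u = a$ be a call.
The ascending words with prefix $as$ are of two kinds, according to whether their first letter is matched.
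Those of the first kind are $av$ with $v \in s\Sigma^* \cap U$.
Those of the second kind are $awbv$ with $w \in s\Sigma^* \cap W$, $b \in \Sigma_r$ and $v \in U$.
The well-matched ones are those of the second kind with $v \in W$.
So $\tau(as)$ is determined by $a$, $X_s$, $Y_s$ and the fixed sets $\varphi(U)$ and $\varphi(W)$.
\end{proof}

By part (b), the rule $u\,\tau(s) = \tau(us)$ defines a left action of the monoid $U$ on $T$.

\subparagraph{Well-behaved automata.}
One may view $T$ as a finite automaton which reads ascending words from right to left.
This lets us carry over the notion of a well-behaved automaton, and the factorization along strongly connected components, from \cite{GHKLM18,Gan19}.
A {\em conflict} consists of words $u,v,s \in U$ and equally long suffixes $u_2$ of $u$ and $v_2$ of $v$ such that
\[
	\tau(us) = \tau(vs) = \tau(s) \qquad \text{and} \qquad u_2 s \not\sim_L v_2 s.
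\]
We call $A$ {\em well-behaved} if it has no conflict.

\begin{lemma}
	\label{lem:conflict}
	If $A$ has a conflict, then $L$ has a critical tuple.
\end{lemma}

\begin{proof}
The suffixes $u_2,v_2$ of a conflict are distinct and therefore non-empty.
Let $w \in \{u,v\}^*$.
Since $u$ and $v$ fix $\tau(s)$, we have $\tau(ws) = \tau(s)$.
Lemma~\ref{lem:type}(a) gives $u_2 ws \not\sim_L v_2 ws$, and hence $u_2 w \not\sim_L v_2 w$.
\end{proof}

For $\theta \in T$ let $H_\theta$ be the set of all $f \in U$ such that $uf\theta = \theta$ for some $u \in U$.
These are the words which do not lead out of the component of $\theta$.
With the test words of Lemma~\ref{lem:test}, put
\[
	\rho(f) = \rep(c_0 \cdot y_1 f) \otimes \cdots \otimes \rep(c_0 \cdot y_k f).
\]
We regard the alphabet of $\rho(f)$ as disjoint from $\Sigma$.
The next lemma is proved in Appendix~\ref{app:cf}.

\begin{lemma}
	\label{lem:cf}
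	For every $\theta \in T$ the language $C_\theta = \{ f \, \rho(f)^\rev \mid f \in H_\theta \}$ is context-free.
\end{lemma}

\subparagraph{Bounded normal forms.}
We will cut each word into a bounded number of factors and replace every factor by a word from a bounded language.
The replacements come from the following consequence of Theorem~\ref{thm:parikh-bounded}.
For disjoint alphabets $\Sigma$ and $\Delta$, let $\pi_\Sigma$ and $\pi_\Delta$ be the projections from $(\Sigma \cup \Delta)^*$ to $\Sigma^*$ and $\Delta^*$.

\begin{lemma}[Selection]
	\label{lem:select}
	Let $K \subseteq (\Sigma \cup \Delta)^*$ be context-free, and assume that $\pi_\Delta(K)$ has polynomial growth.
	Then there is a bounded language $K' \subseteq K$ such that for every $x \in K$ some $x' \in K'$ has the same Parikh image as $x$ and satisfies $\pi_\Delta(x') = \pi_\Delta(x)$.
\end{lemma}

\begin{proof}
The language $\pi_\Delta(K)$ is context-free, so it is contained in some set $v_1^* \cdots v_m^*$.
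Take disjoint copies $\Delta_1, \dots, \Delta_m$ of $\Delta$, and let $\hat v_j$ be the copy of $v_j$ over $\Delta_j$.
Let $\iota$ be the homomorphism which fixes $\Sigma$ and maps each copy back to $\Delta$.
Let $\hat K$ consist of the words in $\iota^{-1}(K)$ whose letters outside $\Sigma$ spell a word of $\hat v_1^* \cdots \hat v_m^*$.
Then $\hat K$ is context-free and $\iota(\hat K) = K$.

The Parikh image of $\hat x \in \hat K$ determines the exponent of each $\hat v_j$, and hence $\pi_\Delta(\iota(\hat x))$.
It also determines the Parikh image of $\iota(\hat x)$.
So we can take for $K'$ the image under $\iota$ of the bounded subset of $\hat K$ given by Theorem~\ref{thm:parikh-bounded}.
\end{proof}

\begin{lemma}[Replacement]
	\label{lem:replace}
	Assume that $\Rep$ and $S$ are bounded and that $A$ is well-behaved.
	Then there is a bounded language $B \subseteq \Sigma^*$ with the following properties.
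	\begin{enumerate}[(a)]
	\item Every descending word is $\approx_L$-equivalent to a word in $B$.
	\item For all $s \in U$ and $f \in \Sigma_c \cup W \cup H_{\tau(s)}$ there is $f' \in B$ such that $xfs \approx_L xf's$ for all $x \in \Sigma^*$.
	\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:select} to finitely many languages $K$, namely
\[
	D^{\lambda_0}, \qquad (W \cap \varphi^{-1}(g))^{\lambda_0} \ \text{ for } g \in Q^Q, \qquad C_\theta \ \text{ for } \theta \in T.
\]
They are context-free by Lemmas~\ref{lem:annot} and~\ref{lem:cf}.
For the first two kinds $\pi_\Delta(K) \subseteq S$.
For the third kind, a word of length $n$ in $\pi_\Delta(K)$ is determined by $k$ elements of $\Rep$ of length at most $n$.
So $\pi_\Delta(K)$ has polynomial growth in all cases.
Let $B$ be the union of $\Sigma_c$ and all the bounded languages $\pi_\Sigma(K')$.

For $x \in D$ the set $B$ contains a word $x' \in D$ with $\sigma(x') = \sigma(x)$.
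This proves (a).
In (b), if $f$ is a call we take $f' = f$.
In the other two cases we will choose $f'$ with $|f'| = |f|$ such that
\begin{align}
	xf &\sim_L xf' && \text{for all } x \in \Sigma^*, \label{eq:outer} \\
	\suf_i(f)\,s &\sim_L \suf_i(f')\,s && \text{for all } i \le |f|. \label{eq:inner}
\end{align}
This suffices: \eqref{eq:outer} covers the suffixes of $xfs$ which start before $f$, \eqref{eq:inner} covers those which start inside $f$, and the remaining suffixes are unchanged.

Let $f \in W$.
Then $B$ contains a word $f' \in W$ with $\varphi(f') = \varphi(f)$ and $\sigma(f') = \sigma(f)$.
The first equation gives \eqref{eq:outer}.
The second gives $|f'| = |f|$ and \eqref{eq:inner}.

Let $f \in H_\theta$, where $\theta = \tau(s)$.
Then $B$ contains a word $f' \in H_\theta$ with the same Parikh image as $f$ and with $\rho(f') = \rho(f)$.
In particular $|f'| = |f|$, $h(f') = h(f)$, and $y_i f \sim_L y_i f'$ for all test words $y_i$.
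So \eqref{eq:outer} holds by Lemma~\ref{lem:test}.
By the definition of $H_\theta$ there are $u,v \in U$ with $\tau(ufs) = \tau(vf's) = \tau(s)$.
A violation of \eqref{eq:inner} would therefore be a conflict formed by $uf$, $vf'$ and $s$.
\end{proof}

\begin{proposition}
	\label{prop:normal}
	If $\Rep$ and $S$ are bounded and $A$ is well-behaved, then $L$ has bounded normal forms.
\end{proposition}

\begin{proof}
Write an arbitrary word as $x = x_0 u_1 \cdots u_\ell$ with $x_0 \in D$ and $u_i \in \Sigma_c \cup W$.
Let $\theta_i = \tau(u_{i+1} \cdots u_\ell)$ for $0 \le i \le \ell$.
Since $\theta_{i-1} = u_i \theta_i$, the orbits form a chain
\[
	\emptyset \neq U\theta_0 \subseteq U\theta_1 \subseteq \dots \subseteq U\theta_\ell \subseteq T.
\]
Call $u_i$ a {\em break} if $U\theta_{i-1} \neq U\theta_i$.
There are fewer than $|T|$ breaks.
If a block $u_{i+1} \cdots u_j$ contains no break, then $\theta_j \in U\theta_i = U u_{i+1} \cdots u_j \theta_j$.
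So this block belongs to $H_{\theta_j}$.
Merging the maximal blocks without breaks gives a factorization
\[
	x = x_0 f_1 \cdots f_m \quad \text{with } m < 2|T| \text{ and } f_j \in \Sigma_c \cup W \cup H_{\tau(f_{j+1} \cdots f_m)}.
\]

Now use Lemma~\ref{lem:replace} to replace the factors from left to right.
Replacing $x_0$ preserves the $\approx_L$-class of the whole word, because $\approx_L$ is a right congruence.
When $f_j$ is replaced, the part to its right is still $f_{j+1} \cdots f_m$, so part (b) of the lemma applies.
Hence $x$ is $\approx_L$-equivalent to a word in the bounded language $(B \cup \{\eps\})^{2|T|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that $\Rep$ and $S$ are bounded and $L$ has no critical tuple.
Then $A$ is well-behaved by Lemma~\ref{lem:conflict}, and Proposition~\ref{prop:normal} gives bounded normal forms.
Otherwise one of Propositions~\ref{prop:critical}, \ref{prop:rep} and~\ref{prop:S} gives $N^\infty_L(n) \ge 2^{\Omega(n)}$.

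To decide which case holds, first test whether $\Rep$ and $S$ are bounded.
If both are, run two searches in parallel.
The first looks for a conflict.
A candidate can be checked because types are computable and $\sim$ is decidable.
The second looks for a set $w_1^* \cdots w_k^*$ which meets every $\approx_L$-class, using the test of Proposition~\ref{prop:count}.
(That proposition does not depend on the present theorem.)
By Proposition~\ref{prop:normal} one of the searches succeeds.
A conflict certifies the second case of the theorem, and normal forms certify the first.
\end{proof}

This procedure comes with no bound on its running time.
We leave the complexity of the decision problem open, as well as the space complexity of randomized algorithms for VPLs.

\begin{thebibliography}{99}

\bibitem{AM04} R.~Alur and P.~Madhusudan. Visibly pushdown languages. In {\em STOC}, 2004.

\bibitem{AM04a} A.~Arasu and G.~S. Manku. Approximate counts and quantiles over sliding windows. In {\em PODS}, 2004.

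\bibitem{BGS09} A.~Badr, V.~Geffert, and I.~Shipman. Hyper-minimizing minimized deterministic finite state automata. {\em RAIRO Theor. Inform. Appl.}, 43, 2009.

\bibitem{BLS06} V.~B\'ar\'any, C.~L\"oding, and O.~Serre. Regularity problems for visibly pushdown languages. In {\em STACS}, 2006.

\bibitem{BS21} G.~Bathie and T.~Starikovskaya. Property testing of regular languages with applications to streaming property testing of visibly pushdown languages. In {\em ICALP}, 2021.

\bibitem{BL81} M.~Blattner and M.~Latteux. Parikh-bounded languages. In {\em ICALP}, 1981.

\bibitem{BEM97} A.~Bouajjani, J.~Esparza, and O.~Maler. Reachability analysis of pushdown automata: Application to model-checking. In {\em CONCUR}, 1997.

\bibitem{BG02} M.~R. Bridson and R.~H. Gilman. Context-free languages of sub-exponential growth. {\em J. Comput. Syst. Sci.}, 64:308--310, 2002.

\bibitem{DGIM02} M.~Datar, A.~Gionis, P.~Indyk, and R.~Motwani. Maintaining stream statistics over sliding windows. {\em SIAM J. Comput.}, 31, 2002.

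\bibitem{ES69} S.~Eilenberg and M.-P. Sch\"utzenberger. Rational sets in commutative monoids. {\em J. Algebra}, 13, 1969.

\bibitem{FMRS16} N.~Fran\c{c}ois, F.~Magniez, M.~de~Rougemont, and O.~Serre. Streaming property testing of visibly pushdown languages. In {\em ESA}, 2016.

\bibitem{Gan19} M.~Ganardi. Visibly pushdown languages over sliding windows. In {\em STACS}, 2019. arXiv:1812.11549.

\bibitem{GHKLM18} M.~Ganardi, D.~Hucke, D.~K\"onig, M.~Lohrey, and K.~Mamouras. Automata theory on sliding windows. In {\em STACS}, 2018. arXiv:1702.04376.

\bibitem{GHL16} M.~Ganardi, D.~Hucke, and M.~Lohrey. Querying regular languages over sliding windows. In {\em FSTTCS}, 2016.

\bibitem{GHLMS25} M.~Ganardi, D.~Hucke, M.~Lohrey, K.~Mamouras, and T.~Starikovskaya. Regular languages in the sliding window model. {\em TheoretiCS}, article 8, 2025. arXiv:2402.13385.

\bibitem{GJLS22} M.~Ganardi, L.~Jachiet, M.~Lohrey, and T.~Schwentick. Low-latency sliding window algorithms for formal languages. In {\em FSTTCS}, 2022. arXiv:2209.14835.

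\bibitem{GJL18} M.~Ganardi, A.~Je\.z, and M.~Lohrey. Sliding windows over context-free languages. In {\em MFCS}, 2018.

\bibitem{GMM12} P.~Ganty, R.~Majumdar, and B.~Monmege. Bounded underapproximations. {\em Formal Methods Syst. Des.}, 40, 2012. arXiv:0809.1236.

\bibitem{GS64} S.~Ginsburg and E.~H. Spanier. Bounded ALGOL-like languages. {\em Trans. Amer. Math. Soc.}, 113, 1964.

\bibitem{GS66} S.~Ginsburg and E.~H. Spanier. Semigroups, Presburger formulas, and languages. {\em Pacific J. Math.}, 16, 1966.

\bibitem{KN94} B.~Khoussainov and A.~Nerode. Automatic presentations of structures. In {\em Logic and Computational Complexity}, 1994.

\bibitem{LL79} M.~Latteux and J.~Leguy. Une propri\'et\'e de la famille GRE. In {\em FCT}, 1979.

\bibitem{Par66} R.~Parikh. On context-free languages. {\em J. ACM}, 13, 1966.

\bibitem{SYZS92} A.~Szilard, S.~Yu, K.~Zhang, and J.~Shallit. Characterizing regular languages with polynomial densities. In {\em MFCS}, 1992.

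\bibitem{Woo15} K.~Woods. Presburger arithmetic, rational generating functions, and quasi-polynomials. {\em J. Symb. Log.}, 80, 2015. arXiv:1211.0020.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:sep}}
\label{app:sep}

The states of $\mathcal S$ are the pairs in $Q^2$, an initial state $\mathsf{in}$ and a final state $\mathsf{out}$.
Below, $(\gamma,\gamma')$ ranges over $\Gamma^2 \setminus \{(\bot,\bot)\}$.
The transitions and their languages are as follows.
\begin{itemize}
\item From $\mathsf{in}$ to $(p,p')$ on the letter $(p,p')$, with language $\{\eps\}$.
\item From $(p,p')$ to $(q,q')$ on $(\gamma,\gamma')$.
The language consists of all $wb$ with $w \in W$ and $b \in \Sigma_r$ such that $\delta(\varphi(w)(p),b,\gamma) = q$ and $\delta(\varphi(w)(p'),b,\gamma') = q'$.
\item From $(p,p')$ to $\mathsf{out}$ on $(\gamma,\gamma')$.
The language consists of all $u \in U$ for which exactly one of $\varphi(u)(p)$ and $\varphi(u)(p')$ is final.
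\item From $(p,p')$ to $\mathsf{out}$ on $(\bot,\bot)$, with language $\L(\bot p) \sd \L(\bot p')$.
\item From $\mathsf{out}$ to $\mathsf{out}$ on every letter, with language $\{\eps\}$.
\end{itemize}
All these languages are effectively VPLs.

Let $m$ be the larger of the heights of $c$ and $c'$.
Then
\[
	(c \otimes c')^\rev = (p,p') \, (\gamma_1,\gamma_1') \cdots (\gamma_m,\gamma_m') \, (\bot,\bot),
\]
and no $(\gamma_i,\gamma_i')$ equals $(\bot,\bot)$.
Every word $z$ factorizes as $z_1 \cdots z_j z'$ with $z_i \in W\Sigma_r$, where either $j < m$ and $z' \in U$, or $j = m$.
When $A$ reads $z$ from $c$ and from $c'$, the last letter of $z_i$ finds the top symbols $\gamma_i$ and $\gamma_i'$.
This remains true once the shorter stack is exhausted, because its padding consists of $\bot$.
So the transitions of the second kind track the two states along $z_1 \cdots z_j$.

If $j < m$, a transition of the third kind tests whether exactly one of the two computations accepts.
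If $j = m$, both stacks now equal $\bot$, and a transition of the fourth kind performs this test.
Hence every $z \in \L(c) \sd \L(c')$ lies in the product of the languages along some accepting run.
Conversely, every word in such a product comes with a factorization of the above form, and it is accepted from exactly one of $c$ and $c'$.

\section{Proof of Lemma~\ref{lem:presburger}}
\label{app:presburger}

A {\em counting automaton} is a finite automaton in which each transition reads at most one letter and carries a vector in $\N^m$.
It accepts $(x,\mathbf v)$ if some accepting run reads $x$ and its vectors sum to $\mathbf v$.
A transition may also offer a choice from a semilinear set of vectors, since this can be simulated by $\eps$-transitions and $\eps$-loops.

There is a counting automaton $\mathcal B$ which accepts exactly the pairs $(\suf_i(w(\ve)),(\ve,i))$ with $i \le |w(\ve)|$.
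It walks through a word $w(\ve)$ and counts the repetitions of each $w_j$.
At first it reads nothing, and from a guessed position on it reads and counts the letters which it passes.

For states $s,s'$ of $\mathcal B$ and a context-free language $K$, let $P(s,K,s')$ be the set of sums of all paths from $s$ to $s'$ which read a word of $K$.
These paths form a context-free language over the alphabet of transitions.
So $P(s,K,s')$ is effectively semilinear by Parikh's theorem.

Next we build a counting automaton $\mathcal C$ for the pairs $(c_0 \cdot \suf_i(w(\ve)),(\ve,i))$.
Besides an initial and a final state, it has the states $(p,s)$ where $p \in Q$ and $s$ is a state of $\mathcal B$.
Its transitions are as follows.
\begin{itemize}
\item From the initial state to $(p,s)$ on $\bot$, with the set $P(s_0,K,s)$.
Here $s_0$ is initial in $\mathcal B$ and $K = \{ x \in D \mid c_0 \cdot x = \bot p \}$.
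\item From $(p,s)$ to $(p',s')$ on $\gamma \neq \bot$, with the set $P(s,K,s')$.
Here $K = \{ x \in \Sigma_c W \mid \bot p \cdot x = \bot\gamma p' \}$.
\item From $(p,s)$ to the final state on $p$, with the zero vector, provided that $s$ is final in $\mathcal B$.
\end{itemize}
Cutting an accepting run of $\mathcal B$ on $x$ along the call factorization of $x$ gives an accepting run of $\mathcal C$ on $c_0 \cdot x$ with the same sum.
Conversely, take an accepting run of $\mathcal C$ on $c$.
Concatenating witnesses for its transitions gives an accepting run of $\mathcal B$ with the same sum, on a word $x$ with $c_0 \cdot x = c$.

Finally, reverse the automaton $\mathcal S$ of Lemma~\ref{lem:sep} and give each transition $e$ the semilinear set $\{ |z| \mid z \in K_e \}$.
The resulting counting automaton accepts $(c \otimes c',\ell)$ if and only if $\L(c) \sd \L(c')$ contains a word of length $\ell$.
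Run it on convolutions of two configurations in parallel with two copies of $\mathcal C$.
Each copy reads one track and skips its padding, and the three automata use separate coordinates.
By Parikh's theorem, the sums $(\ve,i,\ve',i',\ell)$ of the accepting runs of this product form an effectively semilinear set.
Imposing $i = i'$ and projecting away $i'$ yields $\Sep$.

\section{Proof of Lemma~\ref{lem:cf}}
\label{app:cf}

Let $f \in U$ have the call factorization $x_0 a_1 x_1 \cdots a_m x_m$; here $x_0$ is well-matched too.
The {\em skeleton} of $f$ is the word $\varphi(x_0) \, a_1 \, \varphi(x_1) \cdots a_m \, \varphi(x_m)$ over $Q^Q \cup \Sigma_c$.
It is a reduced form of the flattenings in \cite{Gan19}.

A pushdown automaton can keep on its stack the skeleton of the prefix of $f$ read so far.
It starts with the identity map.
On an internal letter it updates the topmost map.
On a call $a$ it pushes $a$ and then the identity map.
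On a return $b$ it replaces the three topmost symbols $g \, a \, \varphi(w)$ by $\varphi(awb) \circ g$, which is determined by these symbols and $b$.
It rejects if a return arrives while the stack contains no call.

We claim that the relation between the skeleton of $f$ and $\rho(f)$, for $f \in H_\theta$, is realized by a finite transducer.
First, by Lemma~\ref{lem:type}(b) each letter of the skeleton acts on the finite set $T$.
So the condition $\theta \in Uf\theta$ is a regular property of the skeleton.

Second, let $c_0 \cdot y_i = \alpha_i p_i$ for $1 \le i \le k$.
A transducer with states $Q^k$ computes $(c_0 \cdot y_1 f) \otimes \cdots \otimes (c_0 \cdot y_k f)$ from the skeleton.
It starts in $(p_1, \dots, p_k)$ and outputs the fixed stacks $\alpha_i$, padded to a common length.
It then simulates $k$ copies of $A$ and outputs the tuple of pushed symbols at each call.
At the end it outputs the tuple of states.

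Third, the graph of $\rep$ is synchronous.
So a finite transducer can apply $\rep$ to every track and remove any surplus padding.
Composing these transducers proves the claim.

A pushdown automaton for $C_\theta$ now reads $f$ while building its skeleton.
It then pops the skeleton and runs the reversal of the transducer on it, comparing the output with the rest of the input.

\end{document}
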